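\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vp}{\varphi}

\begin{document}
\title[Number variance saturation for all $\beta$]
{Number variance saturation in Dyson's Brownian motion for all $\beta$ and all initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Run Dyson's Brownian motion with parameter $\beta>0$ for a time $t$ from an
arbitrary deterministic configuration. We show that the number of particles in
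an interval has asymptotically the same variance and higher cumulants as the
number of $\mathrm{Sine}_\beta$ points in an interval of an explicit effective
length. The largest number variance is $\frac{2}{\beta\pi^2}\log k+O(1)$, where
$k$ is the largest integer such that $k$ initial points fit in an interval of
length $\sqrt{kt}$. This gives a necessary and sufficient condition for number
variance saturation. For equidistant initial points we obtain, for every $\beta$,
the crossover and the saturation level that Johansson found for $\beta=2$.
\end{abstract}

\maketitle

\section{Introduction}

In the bulk limits of random matrix theory the variance of the number of points
in an interval of length $L$, the \emph{number variance}, grows like $\log L$.
For chaotic quantum systems and for the zeros of Riemann's $\zeta$-function this
is expected only up to a certain length, beyond which the variance
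\emph{saturates}, \cite{Be}. Johansson, \cite{J}, found a probabilistic model
with this property: Dyson's Hermitian ($\beta=2$) Brownian motion at time $t$,
started from $\mathbb Z$. Put $d=2\pi t$. After averaging over translations, and
up to terms exponentially small in $d$, his formula says that the number variance
at length $L$ is that of the sine process at length
\begin{equation}\label{1.1}
\frac{Ld}{\sqrt{L^2+d^2}}.
\end{equation}
It therefore saturates at the level $\pi^{-2}(\log 2\pi d+\gamma+1)$. The
computation needs both the determinantal structure and the equal spacing. Which
initial configurations give saturation, and at what level? What happens when
$\beta\ne2$?

We answer these questions for all $\beta>0$ and all initial configurations, with
estimates that are uniform in the number of particles. The parameter $d$ becomes
a function $d(x)$, and (\ref{1.1}) becomes a weighted pseudo-hyperbolic distance
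between two points of the upper half-plane.

Saturation has since been studied for other determinantal processes, \cite{JO},
\cite{BD}, \cite{Bz}, and for independent particles, \cite{HJ}. The infinite
dynamics is constructed in \cite{KT} for $\beta=2$ and in \cite{Ts}, \cite{AL}
for $\beta\ge1$. Smooth linear statistics are treated in \cite{DJ} and
\cite{HL}, and local statistics for regular initial data in \cite{LSY}. The
constant term in the number variance depends on all scales at once. For
equilibrium ensembles with general $\beta$ it was predicted in \cite{SLMS}. Such
expansions have recently been proved for the circular ensemble, with an explicit
constant, in \cite{CMNN}, and for the $\mathrm{Airy}_\beta$ and
$\mathrm{Sine}_\beta$ processes in \cite{Ni}.

Several ideas in the proofs come from work on universality. We follow the
Stieltjes transform along characteristics as in \cite{HL} and \cite{Bo}, and use
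moment bounds of the type in \cite{BMP}. Coupling two systems through their
Brownian motions, so that they differ by a mesoscopic linear statistic, is due to
\cite{BEYY}, see also \cite{LSY}. Passing from averaged to pointwise estimates by
a maximum principle is an idea from \cite{Bo}. The main additions here are
estimates that involve the initial points only through $d(x)$, and a step
function barrier that is not disturbed by collisions.

\section{Models and results}
\subsection{The model}

Fix $\beta>0$ and points $y_1\le\dots\le y_N$. Let $B_j$ be independent standard
Brownian motions and consider
\begin{equation}\label{2.1}
dx_j=\sqrt{2/\beta}\,dB_j+\sum_{l\ne j}\frac{dt}{x_j-x_l},\qquad x_j(0)=y_j.
\end{equation}
By \cite{CL} there is a unique strong solution with $x_1\le\dots\le x_N$, and
$|x_j-x_l|^{-1}$ is a.s.\ locally integrable in time. Thus collisions, which can
occur if $\beta<1$, take up a null set of times. We write
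$\cN_t(x)=\#\{j:x_j(t)\le x\}$ and $\#(a,b]=\cN_t(b)-\cN_t(a)$.

If all $y_j=0$ we speak of the \emph{Gaussian system}. Its density at time $t$ is
proportional to $\prod_{j<l}|x_j-x_l|^\beta e^{-\beta\sum x_j^2/4t}$. By
\cite{VV}, when scaled to unit density at the origin it converges in law as
$N\to\infty$ to a translation invariant point process, $\mathrm{Sine}_\beta$. Let
$S_\ell$ be the number of points of this process in $(0,\ell]$, and let
$V_\beta(\ell)=\Var S_\ell$.

For $w$ in the upper half-plane $\HH$ put
\[
m_0(w)=\sum_j\frac1{y_j-w},\qquad H_t(w)=w-tm_0(w).
\]
Biane, \cite{Bi}, showed that $H_t$ maps
$\Omega_t=\{w\in\HH:t\sum_j|y_j-w|^{-2}<1\}$ conformally onto $\HH$, and that its
inverse $\omega_t$ extends to a homeomorphism
$\overline\HH\to\overline\Omega_t$. Moreover $m_t=m_0\circ\omega_t$ is the
Stieltjes transform of a measure $\mu_t$ of mass $N$, which for $t>0$ has the
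density $\rho_t(x)=\im\omega_t(x)/\pi t$. Let $F_t(x)=\mu_t(-\infty,x]$. For a
given $t>0$ define
\begin{equation}\label{2.2}
d(x)=2\pi t\rho_t(x)^2\,|H_t'(\omega_t(x))|,
\end{equation}
with $d(x)=0$ if $\rho_t(x)=0$. Define the \emph{effective length} of $(a,b]$ by
\begin{equation}\label{2.3}
\ell(a,b)=\sqrt{d(a)d(b)}\,
\left|\frac{\omega_t(b)-\omega_t(a)}{\omega_t(b)-\overline{\omega_t(a)}}\right|.
\end{equation}
Both are invariant under Brownian scaling.

Constants $C,c>0$ and implied constants depend only on $\beta$, and on the order
$p$ when a moment or cumulant is estimated. They do not depend on $N$, $t$ or the
$y_j$. We write $\|\cdot\|_p$ for the $L^p$-norm and $\kappa_p$ for the $p$-th
cumulant.

\subsection{The number variance}

We begin with half-lines.

\begin{theorem}\label{thmA}
There is a constant $D_\beta$ such that for all initial points, all $t>0$ and all
$x\in\mathbb R$,
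\[
\Var\cN_t(x)=\frac1{\beta\pi^2}\log(1+d(x))+\frac{D_\beta}2
+O\big((1+d(x))^{-c}\big).
\]
It is the constant in the expansion
\begin{equation}\label{2.4}
V_\beta(\ell)=\frac2{\beta\pi^2}\log\ell+D_\beta+O(\ell^{-c}),\qquad\ell\ge1.
\end{equation}
\end{theorem}

The expansion (\ref{2.4}) belongs to the equilibrium theory mentioned above, and
it also comes out of our proof. For $\beta=2$ we have
$D_2=\pi^{-2}(\log2\pi+\gamma+1)$. The next theorem is the main result.

\begin{theorem}\label{thmB}
Let $a<b$, and let $d_-$ and $d_+$ be the smaller and the larger of $d(a)$ and
$d(b)$. If $d_-\ge2$, then for every $p\ge2$,
\begin{equation}\label{2.5}
\big|\kappa_p(\#(a,b])-\kappa_p(S_{\ell(a,b)})\big|\le C_p\,d_-^{-c}(\log d_+)^p.
\end{equation}
In particular $\Var\#(a,b]=V_\beta(\ell(a,b))+O(d_-^{-c}\log^2d_+)$.
\end{theorem}

Nothing is assumed about the length of the interval or the regularity of the
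initial points. The endpoints may approach edges or cusps of $\rho_t$, or lie in
different components of its support. Saturation comes from the bound
$\ell(a,b)\le\sqrt{d(a)d(b)}$. The factor $(\log d_+)^p$ matters only if $d_+$ is
exponentially large in a power of $d_-$. We have not been able to remove it, and
the exponent $c$ that we obtain is far from optimal.

The size of the largest variance can be read off from the initial points. Set
\[
k_t=\max\{k\ge1: y_{j+k-1}-y_j\le\sqrt{kt}\ \text{ for some }j\}.
\]

\begin{theorem}\label{thmC}
For all initial points and all $t>0$,
\[
\Big|\sup_{a<b}\Var\#(a,b]-\frac2{\beta\pi^2}\log k_t\Big|\le C.
\]
\end{theorem}

Theorems \ref{thmA}--\ref{thmC} are proved in section 4.

If $Q$ is the largest number of initial points in an interval of length $\sqrt t$,
then $Q\le k_t\le4Q^2$. Hence, at a fixed time $t>0$, \emph{a family of systems
has uniformly bounded number variance if and only if the number of initial points
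per unit interval is uniformly bounded}.

\subsection{Equidistant initial points}

By scaling it is enough to consider unit spacing.

\begin{theorem}\label{thmD}
Let $\beta>0$, $t>0$ and $d=2\pi t$. Start (\ref{2.1}) from $y_j=j$,
$|j|\le N_1$, with the same Brownian motions for all $N_1$. Then each $x_j(t)$
converges in probability as $N_1\to\infty$. In the limiting process, uniformly in
$a\in\mathbb R$ and $L>0$,
\begin{equation}\label{2.6}
\Var\#(a,a+L]=V_\beta\Big(\frac{Ld}{\sqrt{L^2+d^2}}\Big)+O\big((1+d)^{-c}\big).
\end{equation}
The left side converges as $L\to\infty$ with a fixed fractional part, and the
limit is $\frac2{\beta\pi^2}\log(1+d)+D_\beta+O((1+d)^{-c})$.
\end{theorem}

The proof is in section 6. For $\beta=2$ the exact computation in \cite{J} also
gives oscillating terms of size $d^{-1}\log d$. These lie inside our error term.

\begin{example}
Let $f>0$ be even, increasing to infinity on $[0,\infty)$, and regularly varying
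with index in $[0,1)$. Define $y_j$, $|j|\le N_1$, by $\int_0^{y_j}f=j$. Fix $t$
and let $N_1\to\infty$. The limit of $m_0(w)$, $w=u+iv$, differs by $O(1/v)$ from
$\int_0^\infty2wf(x)(x^2-w^2)^{-1}dx$. When $u\to\infty$ and $v\asymp f(u)$ this
gives $\im m_0\sim\pi f(u)$, $m_0=o(u)$ and $m_0'\to0$. Hence
$d(x)\sim2\pi tf(x)^2$, and the saturation level at height $x$ is
\[
\frac2{\beta\pi^2}\log\big(2\pi tf(x)^2\big)+D_\beta+o(1).
\]
The choice $f(x)\sim(\log x)^{1/2}$ gives the $\log\log x$ growth expected for
the Riemann zeros. For $\beta=2$ this is the model proposed in \cite{J}, without
the absorbing wall.
\end{example}

\subsection{Approximation}

The results above rest on the fact that, near a point where $d$ is large, the
particles form a universal configuration translated by an independent Gaussian
variable. Let $\vp$ be a large integer and $T=\vp^{14}$. Call $a$
\emph{admissible} if
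\[
\vp^{60}\le d(a)\le e^{\vp}.
\]
We write $\{u\}$ for the fractional part of $u$.

\begin{theorem}\label{thmE}
There is a random function $\Phi$, whose law depends only on $\beta$ and $\vp$,
with $\|\Phi(u)\|_p\le C_p\sqrt{\log\vp}$ for $0\le u\le\vp+1$, such that the
following holds on an extension of the probability space. Let $a\le b$ be
admissible and $\ell=\ell(a,b)$.

(i) If $\ell\le\vp$, there is a Gaussian variable $G_a$ and an independent copy
of $\Phi$ such that, with probability at least $1-C/\vp$,
\[
\cN_t(a)=G_a+\Phi(\{G_a\}),\qquad\cN_t(b)=G_a+\ell+\Phi(\{G_a\}+\ell).
\]

(ii) If $\ell\ge\vp^{60}$, there is a Gaussian vector $(G_a,G_b)$ and copies
$\Phi_a,\Phi_b$ of $\Phi$, all three independent, such that with probability at
least $1-C/\vp$ we have $\cN_t(x)=G_x+\Phi_x(\{G_x\})$ for $x=a,b$.

In both cases $|\E G_x-F_t(x)|\le C$, the eigenvalues of the covariance matrix
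are at least $c\log\vp$, and up to errors $O(1/\vp)$,
\[
\Var G_x=\frac1{\beta\pi^2}\log\frac{d(x)}{2\pi T},\qquad\text{and in (ii)}\quad
\Var(G_b-G_a)=\frac2{\beta\pi^2}\log\frac{\ell}{2\pi T}.
\]
\end{theorem}

We prove this in section 5.

\section{Fluctuations of the counting function}

For a positive measure $\mu$ with compact support and $z=\xi+i\eta\in\HH$ let
\[
\cL(z)=-\int\log(x-z)\,d\mu(x),\qquad m=\cL',\qquad q=\frac{\im m}\eta-m'.
\]
With $u=1/(x-z)$ we have $u-\bar u=2i\eta|u|^2$. Therefore
$q=-2i\eta\int u|u|^2d\mu$ and $\eta m''-iq=4i\eta^2\int u^2|u|^2d\mu$, which
gives
\begin{equation}\label{3.1}
\re q=2\eta^2\int\frac{d\mu(x)}{|x-z|^4},\qquad|\eta m''-iq|\le2\re q.
\end{equation}
We also have
\begin{equation}\label{3.2}
\Big|\mu(-\infty,\xi]-\frac1\pi\im\cL(z)+\frac\eta\pi\re m(z)\Big|\le\eta\im m(z),
\end{equation}
since for a point mass this reads
$\vartheta-\sin\vartheta\cos\vartheta\le\pi\sin^2\vartheta$ with
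$0\le\vartheta\le\pi/2$.

Write $\cL_s,m_s,q_s$ for these functions when $\mu=\mu_s$, and
$\hat\cL_s,\hat m_s,\hat q_s$ when $\mu=\sum_j\delta_{x_j(s)}$. Let
$\alpha=1/\beta-1/2$. It\^o's formula and the definition of $m_s$ give
\begin{equation}\label{3.3}
d\hat\cL_s=\big(\tfrac12\hat m_s^2+\alpha\hat m_s'\big)ds
-\sqrt{2/\beta}\sum_j\frac{dB_j}{x_j-z},\qquad\partial_s\cL_s=\tfrac12m_s^2.
\end{equation}
Set
\[
n_s(z)=\eta\im m_s(z),\qquad R_s(z)=\im\omega_s(z)\,|H_s'(\omega_s(z))|,\qquad
\Lambda_s(z)=\log\frac{R_s(z)}\eta .
\]
The function $n_s$ increases to $N$ as $\eta\to\infty$. On the real line,
$d(x)=2\rho_t(x)R_t(x)$.

The \emph{characteristic} through $(s,z)$ is $z_r=H_r(w)$, $0\le r\le s$, where
$w=\omega_s(z)$. Along it $m_r(z_r)=m_0(w)=-\partial_rz_r$. With
$\eta_r=\im z_r$ and $n_r=n_r(z_r)$, differentiation gives
\begin{equation}\label{3.4}
\partial_r\frac1{n_r}=\frac1{\eta_r^2},\qquad
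m_r'(z_r)=-\partial_r\log H_r'(w),\qquad
\partial_r\big[\Lambda_r(z_r)\big]=\re q_r(z_r).
\end{equation}
In particular $\Lambda_r(z_r)$ increases from $\Lambda_0=0$.

\begin{lemma}\label{lem1}
Let $z\in\overline\HH$, $w=\omega_s(z)$ and $v=\im w>0$.

(a) If $|w'-w|\le v/2$, then $|H_s'(w')/H_s'(w)-1|\le15|w'-w|/v$.

(b) If $z'\in\overline\HH$ and $|z'-z|\le R_s(z)/60$, then
$|\omega_s(z')-w|\le2v|z'-z|/R_s(z)$.

(c) $R_s$ is $C$-Lipschitz on $\overline\HH$. Hence
$\Lambda_s(z')\le\Lambda_s(z)+C$ if $\im z'\ge\frac12\im z>0$ and
$|z'-z|\le2\im z'$.

(d) $\exp\Lambda_t(x+i\eta)\le C\big(1+d(x)/n_t(x+i\eta)\big)$ for all real $x$
and $\eta>0$.

(e) If $d(a)>0$ and $|\omega_t(b)-\omega_t(a)|=\epsilon\im\omega_t(a)$ with
$\epsilon\le1/30$, then $d(b)=d(a)e^{O(\epsilon)}$, and both $\ell(a,b)$ and
$\rho_t(a)|b-a|$ equal $\frac12\epsilon\,d(a)e^{O(\epsilon)}$.
\end{lemma}

\begin{proof}
We have $H_s'(w)=(1-s\im m_0(w)/v)+sq_0(w)$. The first term is nonnegative and
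$\re q_0>0$, so $|H_s'(w)|\ge s|q_0(w)|$. By (\ref{3.1}),
$v|H_s''(w)|\le3|H_s'(w)|$, and for $|w'-w|\le v/2$,
\[
|H_s'''(w')|\le96s\sum_j|y_j-w|^{-4}\le48|H_s'(w)|/v^2.
\]
Taylor's formula gives (a). On the disc $|w'-w|\le v/30$ the derivative is thus
within $|H_s'(w)|/2$ of $H_s'(w)$. So $H_s$ is injective there, and its image
contains the disc $|z'-z|\le R_s(z)/60$. A point of $\HH$ that is mapped into
$\overline\HH$ lies in $\overline\Omega_s$, and (b) follows.

If $|z-z'|$ is at most $\max(R_s(z),R_s(z'))/60$, the Lipschitz bound follows
from (a) and (b). Otherwise it is trivial. This proves (c), and also (d) when
$\eta\ge R_t(x)/60$. For smaller $\eta$, (b) gives
$t\im m_t(x+i\eta)\le\im\omega_t(x+i\eta)\le2\pi t\rho_t(x)$. Then
$R_t(x+i\eta)/\eta\le Cd(x)/(\rho_t(x)\eta)\le Cd(x)/n_t(x+i\eta)$. Finally (e)
follows from (a), the definitions, and
$b-a=H_t(\omega_t(b))-H_t(\omega_t(a))$.
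\end{proof}

The fluctuations will be measured by
\[
\Delta_s(z)=\eta\big(\hat m_s(z)-m_s(z)\big),\qquad
h_s(z)=\frac1\pi\im\big(\hat\cL_s(z)-\cL_s(z)\big).
\]

\begin{lemma}\label{lem2}
For all $s\ge0$, $z\in\HH$ and $p\ge1$ we have
$\E|\Delta_s(z)|^p\le C_p(1+\Lambda_s(z))$.
\end{lemma}

\begin{proof}
Suppose first that $n_s(z)\ge1$, and evaluate everything along the
characteristic. Put $U=\Delta-i\alpha$. The $z$-derivative of (\ref{3.3}) gives
\[
dU=\Big(-\hat qU+\alpha(\eta_r\hat m''-i\hat q)
+\frac{\Delta\im\Delta}{\eta_r^2}\Big)dr+d\mathcal M,\qquad
d\langle\mathcal M,\overline{\mathcal M}\rangle=\frac1\beta\re\hat q\,dr,
\]
where $\mathcal M$ is a martingale. By (\ref{3.1}), the drift of $(1+|U|^2)^p$ is
at most
\[
p(1+|U|^2)^{p-1}\big(-2|U|^2+C|U|+C_p\big)\re\hat q
+C_p(1+|U|^2)^p\,|\Delta|\,\eta_r^{-2}.
\]
The first term is at most $C_p\re\hat q$. Let $\tau$ be the first time that
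$|\Delta|\ge\sqrt{n_r}$, and set
$\cK_s(z)=\E\int_0^{s\wedge\tau}\re\hat q\,dr$. By (\ref{3.4}),
$\int_0^s\sqrt{n_r}\,\eta_r^{-2}dr\le2$. Since $\Delta_0=0$ and $n_r$ decreases,
Gronwall's inequality gives
\begin{equation}\label{3.5}
\E\min\big(|\Delta_s(z)|^2,n_s(z)\big)^p\le C_p(1+\cK_s(z)).
\end{equation}

Next we bound $\cK$. Fix a large $n_*$, and let $A$ be the supremum of
$\cK_s(z)/(1+\Lambda_s(z))$ over all $(s,z)$ with $n_s(z)\ge n_*$. Before $\tau$
we have $\re\hat q\le2\im\hat m/\eta_r\le4n_r/\eta_r^2$, so $A\le4\log N<\infty$.
For any measure, with $z^+=z+i\eta$, the quantity
\[
\eta\im m(z)-\frac\eta2\im m(z^+)=\int\frac{3\eta^4\,d\mu(x)}{|x-z|^2|x-z^+|^2}
\]
lies between $\frac38\eta^2\re q$ and $\frac32\eta^2\re q$. Therefore
\[
\re\hat q_r(z_r)\le4\re q_r(z_r)
+3\eta_r^{-2}\big(|\Delta_r(z_r)|+|\Delta_r(z_r^+)|\big).
\]
Write $\Lambda=\Lambda_s(z)$. We have $n_r\le n_r(z_r^+)\le4n_r$ and
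$\Lambda_r(z_r^+)\le\Lambda+C$. By (\ref{3.5}) with $p=2$, the event
$|\Delta_r(z_r^+)|>2\sqrt{n_r}$ has probability at most
$C(1+A)(1+\Lambda)/n_r^2$. On this event we use $\re\hat q\le4n_r/\eta_r^2$.
Integrating with (\ref{3.4}) we get
\[
\cK_s(z)\le4\Lambda+18+C(1+A)(1+\Lambda)n_*^{-2}.
\]
If $n_*=n_*(\beta)$ is large this gives $A\le C+A/2$, so $A\le C$.

Now let $z$ be arbitrary and $\lambda\ge n_*$. It suffices to show that
$\mathbb P(|\Delta_s(z)|>4\lambda)\le C_p(1+\Lambda_s(z))\lambda^{-p}$ for all
$p$. If $\lambda\ge N$ the event is empty. If $\lambda\le n_s(z)$ we use
(\ref{3.5}). Otherwise choose $z'=\xi+i\eta'$ above $z$ with $n_s(z')=\lambda$.
As $|x-z'|\le(\eta'/\eta)|x-z|$, every Stieltjes transform satisfies
$\eta|m(z)-m(z')|\le\eta'\im m(z')$. Thus
$|\Delta_s(z)|\le2|\Delta_s(z')|+2\lambda$, and we apply (\ref{3.5}) at $z'$
together with lemma \ref{lem1}(c).
\end{proof}

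To a characteristic starting at $w$ we attach the martingale
\begin{equation}\label{3.6}
M_s=-\frac{\sqrt{2/\beta}}\pi\sum_j\int_0^s\im\frac1{x_j(r)-z_r}\,dB_j(r).
\end{equation}

\begin{lemma}\label{lem3}
Let $p\ge2$ and $n_s(z)\ge1$. For $0\le r\le s$,
\begin{equation}\label{3.7}
h_r(z_r)=M_r-\frac\alpha\pi\arg H_r'(w)+\int_0^r\mathcal E,
\end{equation}
where $|\arg H_r'(w)|\le\pi/2$ and
\begin{equation}\label{3.8}
\Big\|\int_0^s|\mathcal E|\Big\|_p
+\big\|\beta\pi^2\langle M\rangle_s-\Lambda_s(z)\big\|_p
\le C_p\frac{\sqrt{1+\Lambda_s(z)}}{n_s(z)}.
\end{equation}
Consequently $\|h_s(z)\|_p\le C_p\sqrt{1+\Lambda_s(z)}$. For all real $x$,
\begin{equation}\label{3.9}
\|\cN_t(x)-F_t(x)\|_p\le C_p\sqrt{\log(2+d(x))}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{3.3}) and (\ref{3.4}), equation (\ref{3.7}) holds with
$\pi\mathcal E=\im[\frac12(\hat m-m)^2+\alpha(\hat m'-m')]$. Also
$\beta\pi^2\langle M\rangle_s-\Lambda_s(z)=\int_0^s\re(\hat q-q)\,dr$. By lemma
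\ref{lem2}, lemma \ref{lem1}(c) and Cauchy's formula, both integrands have
$L^p$-norm at most $C_p(1+\Lambda_s(z))^{1/p}\eta_r^{-2}$. Now (\ref{3.4}) gives
(\ref{3.8}), and the Burkholder--Davis--Gundy inequality gives the bound on $h$.
By (\ref{3.2}), for $z=\xi+i\eta$,
\begin{equation}\label{3.10}
|\cN_s(\xi)-F_s(\xi)|\le|h_s(z)|+2|\Delta_s(z)|+2n_s(z).
\end{equation}
For (\ref{3.9}) we may assume $N\ge2$. Choose $\eta$ with $n_t(x+i\eta)=1$ and
use lemma \ref{lem1}(d).
\end{proof}

\section{Computation of the number variance}

Here we deduce theorems \ref{thmA}--\ref{thmC} from theorem \ref{thmE}. Let $a,b$
be admissible and $\lambda=\log d_+$. Centre $\cN_t(x)$ and $G_x$ by subtracting
$F_t(x)$. By (\ref{3.9}), all variables in theorem \ref{thmE} then have
$L^p$-norms $O(\sqrt\lambda)$. (In case (i), $F_t(b)-F_t(a)=\ell+O(1)$ by lemma
\ref{lem1}.) So the exceptional event changes a moment of order $p$ by
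$O(\vp^{-1/2}\lambda^{p/2})$.

Let $G$ be the Gaussian variable or vector in the theorem, with covariance matrix
$\Sigma$, and let $P$ be a monomial of degree $p$ in $G-\E G$. For an integer
vector $k\ne0$ we have
$|\E Pe^{2\pi ik\cdot G}|\le C_p\lambda^{p/2}e^{-\pi^2k\cdot\Sigma k}$. Since
$\Sigma\ge c\log\vp$, Poisson summation gives, for bounded $f$,
\[
\E\big[Pf(\{G\})\big]=\E P\int f+O\big(\vp^{-c}\lambda^{p/2}\sup|f|\big),
\]
the integral being over the unit interval or square. Take for $f(u)$ the moments
of the $\Phi$-terms given $\{G\}=u$. We see that in the computation of moments
$\{G\}$ can be replaced by a uniform variable independent of $G$.

Let $U$ be uniform on $[0,1)$ and independent of $\Phi$. For $p\ge2$ let
$\chi_p=1/\beta\pi^2$ if $p=2$ and $\chi_p=0$ otherwise, and set
\[
A_p(\vp)=\kappa_p(\Phi(U))-\chi_p\log2\pi T,\qquad
E_p(\vp,\ell)=\kappa_p\big(\Phi(U+\ell)-\Phi(U)\big).
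\]
These numbers do not depend on the system. Cumulants are additive for independent
variables, so with errors $O(\vp^{-c}\lambda^{p/2})$,
\begin{align}
\kappa_p(\cN_t(a))&\approx\chi_p\log d(a)+A_p(\vp),\label{4.1}\\
\kappa_p(\#(a,b])&\approx E_p(\vp,\ell)&&\text{if }\ell\le\vp,\label{4.2}\\
\kappa_p(\#(a,b])&\approx2\chi_p\log\ell+(1+(-1)^p)A_p(\vp)
&&\text{if }\ell\ge\vp^{60}.\label{4.3}
\end{align}

We identify the right sides by means of the Gaussian system. There
$H_t(w)=w+Nt/w$, and $d(2\sqrt{Nt}\cos\vartheta)=\frac4\pi N\sin^3\vartheta$. If
$N$ is large and $\ell\le\sqrt N$, lemma \ref{lem1}(e) gives a point $b\ge0$ with
$\ell(0,b)=\ell$, $d(b)\ge N$ and $\rho_t(0)b=\ell(1+O(\ell/N))$.

Let $\vp\le\vp'\le2\vp$. Apply (\ref{4.1}) and (\ref{4.2}), with both parameters,
to the Gaussian system with $N=(2\vp)^{60}$. This gives
\[
|A_p(\vp)-A_p(\vp')|+|E_p(\vp,\ell)-E_p(\vp',\ell)|\le C_p\vp^{-c},
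\qquad\ell\le\vp.
\]
Summing over dyadic scales, we see that $A_p(\vp)$ and $E_p(\vp,\ell)$ have
limits $A_p$ and $E_p(\ell)$ as $\vp\to\infty$, with errors $O(\vp^{-c})$ for
$\ell\le\vp$.

Now fix $\ell$ and let $N=\vp^{60}\to\infty$. Then $\#(0,b]$ converges in law to
$S_\ell$ by \cite{VV}, and its centred moments are bounded by (\ref{4.2}). Hence
$E_p(\ell)=\kappa_p(S_\ell)$. In particular these cumulants are bounded for
bounded $\ell$. For large $\ell$ take $N=\lceil\ell\rceil^{60}$, and compare
(\ref{4.2}) for $\vp=\lceil\ell\rceil$ with (\ref{4.3}) for
$\vp=\lfloor\ell^{1/60}\rfloor$. We find
\begin{equation}\label{4.4}
\kappa_p(S_\ell)=2\chi_p\log\ell+(1+(-1)^p)A_p+O(\ell^{-c}).
\end{equation}

\begin{proof}[Proof of theorem \ref{thmA}]
Put $D_\beta=2A_2$. Then (\ref{2.4}) is (\ref{4.4}). For large $d(x)$ use
(\ref{4.1}) with $\vp=\lfloor d(x)^{1/60}\rfloor$, and for bounded $d(x)$ use
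(\ref{3.9}).
\end{proof}

\begin{proof}[Proof of theorem \ref{thmB}]
Let $\vp_1=\lfloor d_-^{1/60}\rfloor$ and $\vp_2=\lfloor\vp_1^{1/60}\rfloor$. By
(\ref{3.9}), (\ref{4.4}) and $\ell\le d_+$, both cumulants in (\ref{2.5}) are
$O((\log d_+)^{p/2})$. This proves (\ref{2.5}) if $d_-$ is bounded or if
$\log d_+>\vp_2$. Otherwise $a$ and $b$ are admissible for both $\vp_1$ and
$\vp_2$. If $\ell\le\vp_1$, use (\ref{4.2}) with $\vp_1$. If $\ell>\vp_1$, use
(\ref{4.3}) with $\vp_2$, together with (\ref{4.4}).
\end{proof}

\begin{proof}[Proof of theorem \ref{thmC}]
Write $k=k_t$ and $r=\sqrt{kt}$. We claim that
\begin{equation}\label{4.5}
k/2\le\sup_xd(x)\le21k.
\end{equation}
No interval of length $r$ contains more than $k$ initial points. If
$w=\omega_t(x)$ has $v=\im w>0$, then
\[
1=t\sum_j|y_j-w|^{-2}\le\sum_{l\ge0}\frac{2r^2}{l^2r^2+v^2}
\le\frac{2r^2}{v^2}+\frac{\pi r}v.
\]
So $v\le4r$. As $|H_t'(w)|\le2$, we get $d(x)=2v^2|H_t'(w)|/\pi t\le21k$.

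Conversely, let $u$ be the midpoint of an interval of length $r$ containing $k$
initial points. Then $t\sum_j|y_j-u-iv|^{-2}\ge r^2/(r^2/4+v^2)$, so the left
side equals $1$ for some $v$ with $v^2\ge3r^2/4$. Let $w=u+iv$ and
$a=H_t(w)\in\mathbb R$. Here $H_t'(w)=tq_0(w)$, and (\ref{3.1}) gives
\[
d(a)\ge\frac4\pi\sum_j\frac{v^4}{|y_j-w|^4}\ge\frac4\pi\cdot\frac9{16}\,k.
\]
This proves (\ref{4.5}).

By (\ref{3.9}) we may now assume that $k$ is large. With $a$ as above, choose
$b>a$ so that $\epsilon=1/30$ in lemma \ref{lem1}(e). Then $d(a)$, $d(b)$ and
$\ell(a,b)$ are all of order $k$, and theorem \ref{thmB} gives the lower bound.
For the upper bound take any $a<b$. If $d_-\ge k^{1/9}$, use theorem \ref{thmB}
and $\ell\le21k$. If $d_-<k^{1/9}$, theorem \ref{thmA} and the triangle
inequality give
$(\Var\#(a,b])^{1/2}\le\frac43(\log k/\beta\pi^2)^{1/2}+C$. This suffices since
$16/9<2$.
\end{proof}

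\section{Proof of the approximation theorem}
\subsection{Main part of proof}

We use the scales
\[
\eta_*=\vp^4,\qquad J=\vp^{11},\qquad T=\vp^{14},\qquad K=\vp^{24}.
\]
A statement holds \emph{with overwhelming probability} (w.o.p.) if it fails with
probability at most $C_p\vp^{-p}$ for every $p$. By the exponential martingale
inequality, a continuous martingale that starts at $0$ and has bracket at most
$\epsilon^2$ w.o.p.\ is bounded by $\vp^{1/2}\epsilon$ w.o.p.

Let $a$ be admissible and $d=d(a)$. By Brownian scaling we choose units in which
$\rho_t(a)=1$. Let $w=\omega_t(a)$, so that $\im w=\pi t$ and $m_0(w)=\nu+i\pi$
with $\nu$ real. Note that $t\ge d/4\pi>T$. Put
\[
t_a=t-T,\qquad a_s=a+(t-s)\nu,\qquad z^a_s=H_s(w)=a_s+i\pi(t-s).
\]
We have $|m_0'|\le4/t$ on the disc $|w'-w|\le\pi t/2$. Hence
$R_s(z_s^a)=d/2+O(T)$ for $t_a\le s\le t$. For such $s$, and for
$\zeta\in\overline\HH$ with $|\zeta|\le cd$, lemma \ref{lem1} gives
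\begin{equation}\label{5.1}
m_s(a_s+\zeta)=\nu+i\pi+O\Big(\frac{T+|\zeta|}d\Big),\qquad
R_s(a_s+\zeta)=\frac d2+O(T+|\zeta|).
\end{equation}
The $s$-derivative of $\cL_s(a_s+\zeta)$ is $\frac12(m_s-\nu)^2-\frac12\nu^2$.
Integrating in $s$ and $\zeta$, and using $K^2/d\le\vp^{-12}$, we obtain
\begin{equation}\label{5.2}
\frac1\pi\im\cL_s(a_s+\zeta)=F_t(a)+\re\zeta+\frac\nu\pi\im\zeta+O(\vp^{-12}),
\qquad|\zeta|\le3K.
\end{equation}

Let $\Gamma_a=F_t(a)+h_{t_a}(z^a_{t_a})$ if $|h_{t_a}(z^a_{t_a})|\le\vp$, and
$\Gamma_a=F_t(a)$ otherwise. Let $M^a$ be the martingale (\ref{3.6}) for $z^a$,
stopped at $t_a$. We have $n_{t_a}(z^a_{t_a})=\pi^2T$ and
$\Lambda_{t_a}(z^a_{t_a})=\log(d/2\pi T)+O(T/d)\le\vp$. By lemma \ref{lem3},
w.o.p.,
\begin{equation}\label{5.3}
\Gamma_a=e_a+M^a_t+O(\vp^{-13}),\qquad
\langle M^a\rangle_t=\frac1{\beta\pi^2}\log\frac d{2\pi T}+O(\vp^{-13}),
\end{equation}
where $e_a=F_t(a)+O(1)$ is deterministic.

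We relabel and shift the particles according to $k=\lfloor\Gamma_a\rfloor$ and
$\theta=\{\Gamma_a\}$. For $-T\le\sigma\le0$ set
\[
Y_j(\sigma)=x_{k+j}(t+\sigma)-a_{t+\sigma}+\theta,\qquad
W_j(\sigma)=B_{k+j}(t+\sigma)-B_{k+j}(t_a).
\]
We call $Y$ the \emph{window} at $a$. By (\ref{5.1}), $\mu_t$ has mass at least
$cd$ on each side of $a$, so the labels $|j|\le K+1$ exist. Since $k$ is known at
time $t_a$, the $W_j$, $|j|\le K$, are independent standard Brownian motions. For
$|j|\le K$,
\begin{equation}\label{5.4}
dY_j=\sqrt{2/\beta}\,dW_j
+\Big(\sum_{|l|\le K,\,l\ne j}\frac1{Y_j-Y_l}+f_j\Big)d\sigma,\qquad
f_j=\nu+\sum_{|l|>K}\frac1{Y_j-Y_l}.
\end{equation}
Let $\Theta(u)=\frac12+\frac2\pi\arctan\frac u{\eta_*}-\frac1\pi\arctan\frac u{2\eta_*}$.
This function increases from $0$ to $1$, with
\begin{equation}\label{5.5}
\Theta'(u)=\frac{6\eta_*^3}{\pi(u^2+\eta_*^2)(u^2+4\eta_*^2)}.
\end{equation}
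The following two lemmas are proved in section 5.2.

\begin{lemma}\label{lem4}
W.o.p.\ the following hold for all $\sigma\in[-T,0]$.

(A) $|Y_j-j|\le\vp$ for $|j|\le K+1$.

(B) $|f_j|\le C\vp^{-11}$ for $|j|\le2J$.

(C) If $\sigma\ge-J$ and $|j|\le J$, then
$\sum_{|l|\le K}\Theta(j-Y_l)=K+1+j+\cW_j(\sigma)+O(\vp^{-2})$. Here
$\cW_j(\sigma)$ is a function of $(W_l)_{|l|\le K}$ that is the same for all
systems.
\end{lemma}

\begin{lemma}\label{lem5}
Let $Y$ and $\tilde Y$ be ordered solutions of equations of the form (\ref{5.4})
on $[-J_0,0]$ with the same $W$, both satisfying (A) and (B) w.o.p. Assume either
that $J_0=J$ and both satisfy (C) w.o.p., or that $J_0\le\vp$ and
$Y_j(-J_0)=\tilde Y_j(-J_0)$ for $|j|\le K$. Then w.o.p.
\[
|Y_j(0)-\tilde Y_j(0)|\le C\vp^{-2},\qquad|j|\le10\vp.
\]
\end{lemma}

Let $\tilde Y$ be the window at the origin of the Gaussian system with $\vp^{60}$
particles, and mark all quantities of that system by a tilde. Define
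\[
\Phi(u)=\tilde\cN(u-\tilde\theta)-\tilde k-u,
\]
so that $\Phi(u)+u$ is the label of the last $\tilde Y_j(0)\le u$. The moment
bound for $\Phi$ follows from lemma \ref{lem3}, (\ref{5.2}) and the monotonicity
of $\tilde\cN$. The noises $W$ and $\tilde W$ have the same law. We can therefore
realize the Gaussian system as a function of $W$ and an independent variable, in
such a way that $\tilde W=W$. Lemma \ref{lem5} then applies. In case (ii) we do
this at $a$ and at $b$, each in its own units, with noises $W^a$ and $W^b$.

We now construct the Gaussian variables, starting with case (ii). The roles of
$a$ and $b$ are symmetric here, so assume that $t_a\le t_b$ in common units. We
use the units of $a$. Then
\begin{equation}\label{5.6}
|z^b_s-z^a_s|\ge c\vp^{60},\qquad t_a\le s\le t,
\end{equation}
since otherwise lemma \ref{lem1}(b), at time $s$, and lemma \ref{lem1}(e) would
give $\ell<\vp^{60}$. Taking $s=t$ and using (\ref{5.1}) we get
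$|F_t(b)-F_t(a)|\ge c\vp^{60}$. So $W^a$ and $W^b$ always use disjoint sets of
labels.

Let $g(z_1,z_2)=\log|(z_1-\bar z_2)/(z_1-z_2)|$. For $r\le t_a$, with $z_1=z_r^a$
and $z_2=z_r^b$,
\[
\beta\pi^2\frac{d\langle M^a,M^b\rangle}{dr}
=\re\left[\frac{\hat m(z_1)-\overline{\hat m(z_2)}}{z_1-\bar z_2}
-\frac{\hat m(z_1)-\hat m(z_2)}{z_1-z_2}\right].
\]
If $\hat m$ is replaced by $m$, the right side becomes $-\partial_rg(z_1,z_2)$.
By lemma \ref{lem2} the replacement costs at most
$C_p\sqrt\vp\,((\im z_1)^{-2}+(\im z_2)^{-2})$ in $L^p$. (When
$|z_1-z_2|\le\frac14\max(\im z_1,\im z_2)$ we use Cauchy's formula for the second
quotient.) By (\ref{3.4}) this integrates to $O(\sqrt\vp/T)$. Also
$g(z^a_{t_a},z^b_{t_a})\le CT\vp^{-60}$ by (\ref{5.6}). Thus w.o.p.
\[
\beta\pi^2\langle M^a,M^b\rangle_t=g_0+O(\vp^{-13}),\qquad
g_0=g(\omega_t(a),\omega_t(b))=\log\frac{\sqrt{d(a)d(b)}}\ell.
\]

Remove from $M^b$ the part driven by $W^a$. By (A) and (\ref{5.6}) this part has
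bracket at most $CTK\vp^{-120}$ w.o.p., so (\ref{5.3}) remains true at $b$. The
covariation with $M^a$ is unchanged. The vector martingale $M=(M^a,M^b)$ is now
orthogonal to $W^a$ and $W^b$. W.o.p.\ its bracket at time $t$ is
$\Sigma_0+O(\vp^{-13})$, where
\[
\Sigma_0=\frac1{\beta\pi^2}
\begin{pmatrix}\log(d(a)/2\pi T)&g_0\\ g_0&\log(d(b)/2\pi T)\end{pmatrix}.
\]
If $|\omega_t(b)-\omega_t(a)|\ge\im\omega_t(a)/30$, then $g_0\le C$. Otherwise
$d(b)\le Cd(a)$ by lemma \ref{lem1}(e). In both cases
$0\le g_0\le\log(d(a)/\vp^{60})+C$, and likewise with $b$. By diagonal dominance,
$\Sigma_0\ge c\log\vp$.

Let $\Sigma=\Sigma_0+\vp^{-12}I$. Let $\tau$ be the first time at which
$\Sigma-\langle M\rangle$ is singular, or $\tau=t$ if there is none. With an
independent standard Gaussian vector $\Xi$ put
\[
(G_a,G_b)=(e_a,e_b)+M_\tau+(\Sigma-\langle M\rangle_\tau)^{1/2}\,\Xi.
\]
W.o.p.\ $\tau=t$ and $|G_x-\Gamma_x|\le\vp^{-2}$. Let $X$ be the integral of a
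deterministic function against $(W^a,W^b)$, and let $\lambda\in\mathbb R^2$. The
bracket of $X$ is deterministic, and
\[
\exp\big(i\lambda\cdot M_{s\wedge\tau}+iX_s
+\tfrac12\lambda\cdot\langle M\rangle_{s\wedge\tau}\lambda
+\tfrac12\langle X\rangle_s\big)
\]
is a bounded martingale. Integrating out $\Xi$ we find
$\E e^{i\lambda\cdot(G-e)+iX_t}=e^{-(\lambda\cdot\Sigma\lambda+\langle X\rangle_t)/2}$.
So $G$ is Gaussian with covariance $\Sigma$, and $G$, $W^a$, $W^b$ are
independent. Hence $G$, $\Phi_a$, $\Phi_b$ are independent, and the variances are
as stated. In case (i) we make the same construction with $M=M^a$ alone.

It remains to compare the counting functions. Let $0\le\ell'\le\vp$ and
$|u-\ell'|\le\vp^{-2}$. The integer $\cN_t(a+u)-k$ is the label of the last
$Y_j(0)\le u+\theta$. Suppose that $\{G_a\}$ is at distance more than $C\vp^{-2}$
from $0$, from $1$ and from all the points $\tilde Y_j(0)-\ell'$. On the events
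of overwhelming probability above we then have $k=\lfloor G_a\rfloor$, and by
lemma \ref{lem5},
\[
\cN_t(a+u)=G_a+\ell'+\Phi(\{G_a\}+\ell').
\]
The variable $\{G_a\}$ has a bounded density and is independent of $\tilde Y$. By
(A), w.o.p.\ at most $C\vp$ of these points lie in $[-1,2]$. So the supposition
fails with probability at most $C/\vp$. We apply this with $u=\ell'=0$ in each
window. In case (i) we also take $u=b-a$ and $\ell'=\ell$, which is allowed by
lemma \ref{lem1}(e). This proves theorem \ref{thmE}.

\subsection{Some lemmas}

\begin{proof}[Proof of lemma \ref{lem4}]
Write $s=t+\sigma$. For $|\zeta|\le3K$ and $\im\zeta\ge1$, (\ref{5.1}) and lemmas
\ref{lem2} and \ref{lem3} show that w.o.p.
\begin{equation}\label{5.7}
|\Delta_s(a_s+\zeta)|+|h_s(a_s+\zeta)|\le\vp^{2/3}.
\end{equation}
This holds for all $(s,\zeta)$ simultaneously. Indeed, in the moving frame the
It\^o equations for $\Delta$ and $h$ contain $\hat m$ only through $\hat m-\nu$
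and its derivatives. Their coefficients therefore have $L^p$-norms at most
$C_p\vp^C$. Kolmogorov's continuity criterion then reduces the claim to a grid of
$\vp^C$ points. The same remark applies to (\ref{5.9}) below.

By (\ref{3.10}) with $\eta=1$, and (\ref{5.2}), we get
$\cN_s(a_s+\xi)=k+\xi+O(\vp^{2/3})$ for $|\xi|\le2K$. This gives (A). It follows
that
\begin{equation}\label{5.8}
\sum_{|l|>K}Y_l^{-2}\le\frac CK\im\hat m_s(a_s+iK)\le\frac CK.
\end{equation}

For (B) consider
\[
f(\zeta)=\nu+\sum_{|l|>K}\frac1{\zeta-Y_l}
=\nu-\hat m_s(a_s+\zeta-\theta)+\sum_{|l|\le K}\frac1{Y_l-\zeta}.
\]
At $\zeta=i\sqrt K$ we have $\re\sum_{|l|\le K}(l-\zeta)^{-1}=0$, and replacing
$l$ by $Y_l$ costs $O(\vp/\sqrt K)$. With (\ref{5.1}) and (\ref{5.7}) this gives
$\re f(i\sqrt K)=O(\vp/\sqrt K)$. By (\ref{5.8}), $|f'|\le C/K$ for
$|\zeta|\le\sqrt K$. Since $f_j=f(Y_j)$ is real, (B) follows.

For (C) define the Gaussian field
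\[
\cW(\sigma,\zeta)=-\frac{\sqrt{2/\beta}}\pi\sum_{|l|\le K}\int_{-T}^\sigma
\im\frac1{l-\zeta-i\pi(\sigma-r)}\,dW_l(r).
\]
We claim that w.o.p., for $\sigma\ge-J$, $|\re\zeta|\le J$,
$\im\zeta\in\{\eta_*,2\eta_*\}$ and $0\le u\le1$,
\begin{equation}\label{5.9}
h_s(a_s+\zeta-u)=h_{t_a}(z^a_{t_a})+\cW(\sigma,\zeta)+O(\vp^{-2}).
\end{equation}
By (\ref{5.1}), the characteristic through $(s,a_s+\zeta-u)$ satisfies
\[
z_r=a_r+\zeta+i\pi(s-r)+O(1),\qquad t_a\le r\le s.
\]
Apply (\ref{3.7}) between $t_a$ and $s$. The argument of $H_r'$ changes by
$O(T/d)$, and the integral of $\mathcal E$ is $O(\vp/\eta_*)$ w.o.p. The points
$z_{t_a}$ and $z^a_{t_a}$ have imaginary parts at least $T$ and are at distance
$O(J)$. As $|\nabla h|=|\Delta|/\pi\eta$, the values of $h_{t_a}$ at these two
points differ by $O(\vp J/T)=O(\vp^{-2})$. Finally, by (A) and (\ref{5.8}), the
increment of $M$ differs from $\cW(\sigma,\zeta)$ by a stochastic integral whose
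bracket is w.o.p.\ at most
\[
C\int_0^\infty\frac{\vp^2\,dr}{(\eta_*+r)^3}+\frac{CT^3}{K^3}\le C\vp^{-6}.
\]
This proves (\ref{5.9}).

With $\xi=a_s+j-\theta$, the sum of $\Theta(j-Y_l)$ over all particles is
\[
\frac1\pi\im\big[2\hat\cL_s(\xi+i\eta_*)-\hat\cL_s(\xi+2i\eta_*)\big].
\]
By (\ref{5.2}) and (\ref{5.9}) this equals $k+j+\cW_j(\sigma)+O(\vp^{-2})$, where
$\cW_j(\sigma)=2\cW(\sigma,j+i\eta_*)-\cW(\sigma,j+2i\eta_*)$. By (\ref{5.5}) and
(\ref{5.8}), the particles with $|l|>K$ contribute $k-K-1+O(\eta_*^3/K^2)$. This
gives (C).
\end{proof}

\begin{proof}[Proof of lemma \ref{lem5}]
Divide $[-J_0,0]$ into intervals $I$ of length $\vp^{-3}$, the last one possibly
shorter. We first show that w.o.p.\ the following holds for every $I$. Each
subinterval of $[-J,J]$ of length $10\vp$ contains a point $\xi$ such that no
$\tilde Y_j$ comes within $1/16$ of $\xi$ during $I$.

Let $\chi\ge0$ be smooth, supported in $[-\frac18,\frac18]$, and equal to $1$ on
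$[-\frac1{16},\frac1{16}]$. For $\xi\in\frac18\mathbb Z\cap[-J,J]$ apply It\^o's
formula to $\sum_{|j|\le K}\chi(\tilde Y_j-\xi)$. The interaction contributes
\[
\sum_{j<l}\frac{\chi'(\tilde Y_j-\xi)-\chi'(\tilde Y_l-\xi)}{\tilde Y_j-\tilde Y_l}.
\]
By (A) and (B) the drift is thus $O(\vp^2)$, and the bracket grows at rate
$O(\vp)$. So w.o.p.\ each of the sums $\sum_j\chi(\tilde Y_j-\xi)$ varies by less
than $1$ on each $I$. At the start of $I$, an interval of length $10\vp$ contains
at most $12\vp+1$ particles. It therefore has a gap longer than $1/2$, and
contains a grid point $\xi$ at which the sum vanishes. This $\xi$ has the
required property.

The rest of the argument is pathwise. Let $Q=\lfloor J/40\vp\rfloor$ and
$\epsilon=3\vp/Q\le C\vp^{-9}$. For each $I$ choose points as above with
$\pm\xi_{\pm n}\in[20n\vp,20n\vp+10\vp]$, $1\le n\le Q$. Define the barrier
\[
\psi_j=\epsilon\,\#\{1\le n\le Q:\tilde Y_j\notin[\xi_{-n},\xi_n]\}.
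\]
It is constant during $I$, and changes by at most $\epsilon$ from one interval to
the next. It vanishes for $|j|\le10\vp$ and equals $3\vp$ for $|j|>J$. Each step
is surrounded by an empty interval of length $1/8$, so
\begin{equation}\label{5.10}
|\psi_j-\psi_l|\le8\epsilon\,|\tilde Y_j-\tilde Y_l|\,
\mathbf 1\{|\tilde Y_j-\tilde Y_l|\ge1/8\}.
\end{equation}

Let $\delta(\sigma)=\max_{|j|\le K}(Y_j-\tilde Y_j-\psi_j)\le2\vp$. The noise
cancels, so $\delta$ is absolutely continuous on each $I$. For almost every
$\sigma$ there are no collisions and $\delta'=(Y_j-\tilde Y_j)'$ for a maximizing
$j$. Suppose that $\delta>0$. Then $|j|\le J$. Put
$Z_l=\tilde Y_l+\psi_l+\delta$. These points are ordered by (\ref{5.10}). They
satisfy $|Z_l-l|\le6\vp$, $Z_l\ge Y_l$ and $Z_j=Y_j$. By (\ref{5.10}) and (A),
with sums over $|l|\le K$,
\[
\sum_{l\ne j}\Big|\frac1{Z_j-Z_l}-\frac1{\tilde Y_j-\tilde Y_l}\Big|
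\le C\epsilon(\vp+\log K)\le C\vp^{-8}.
\]
Together with (\ref{5.4}) and (B) this gives
\begin{equation}\label{5.11}
\delta'\le-\sum_{l\ne j}\frac{Z_l-Y_l}{(Y_j-Y_l)(Z_j-Z_l)}+C\vp^{-8},
\end{equation}
and every term in the sum is nonnegative.

Under the second assumption of the lemma, $\delta(-J_0)\le0$. Dropping the sum
and adding up the jumps we get
$\delta(0)\le C\vp^{-7}+C\epsilon\vp^4\le C\vp^{-5}$.

Under the first assumption we use the sum. Its denominators are at most
$C((j-l)^2+\eta_*^2)$, and $\Theta'(u)\le C\eta_*/(u^2+\eta_*^2)$. So it is at
least
\[
\frac c{\eta_*}\sum_l\big[\Theta(j-Y_l)-\Theta(j-Z_l)\big]
\ge\frac c{\eta_*}\Big(\sum_l\big[\Theta(j-\tilde Y_l)-\Theta(j-Z_l)\big]
-C\vp^{-2}\Big),
\]
where we used (C) for both systems. Now $Z_l\ge\tilde Y_l+\delta$, and
$\Theta'\ge c/\eta_*$ on $[-2\eta_*,2\eta_*]$. Hence the last sum is at least
$c\delta$, and $\delta'\le-c\delta/\eta_*+C\vp^{-6}$ whenever $\delta>0$. The
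jumps add at most $\epsilon\vp^3\le C\vp^{-6}$ per unit time. Therefore
\[
\delta(0)\le2\vp e^{-cJ/\eta_*}+C\eta_*\vp^{-6}\le C\vp^{-2}.
\]
In both cases $Y_j(0)-\tilde Y_j(0)\le C\vp^{-2}$ for $|j|\le10\vp$.
Interchanging $Y$ and $\tilde Y$ completes the proof.
\end{proof}

\section{The equidistant case}

\begin{proof}[Proof of theorem \ref{thmD}]
Consider the systems with $y_j=j$, $-N_1\le j\le N_2$, where $|N_1-N_2|\le2$. For
$|w|\le N_1/2$ and $\im w\ge1$,
\begin{equation}\label{6.1}
m_0(w)=-\pi\cot\pi w+O\Big(\frac{|w|}{N_1}\Big),\qquad
|\pi\cot\pi w+i\pi|\le7e^{-2\pi\im w}.
\end{equation}

We first prove convergence. In this paragraph $t$ is fixed and constants may
depend on it. Let $N_1\ge\vp^{60}$, $s\le t$, $|z|\le3K$ and $\im z\ge1$. Since
$\im\omega_s(z)\ge\im z$, we have $|\omega_s(z)-z|=s|m_s(z)|\le C\log N_1$. Then
(\ref{6.1}) gives $|m_s(z)-i\pi|\le7e^{-2\pi\im z}+C/K$. Hence $n_s(z)\ge1$,
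$\Lambda_s(z)\le C$ and $|\cL_s(z)-\cL_0(z)|\le C$. By (\ref{3.2}),
$F_s(\xi)=\cN_0(\xi)+O(1)$ for $|\xi|\le2K$. The proofs of (\ref{5.7}), (A) and
(B) therefore apply to $Y_j(\sigma)=x_j(t+\sigma)$ on $[-t,0]$, with
$\nu=\theta=0$. By the second case of lemma \ref{lem5}, the positions $x_j(t)$,
$|j|\le10\vp$, in any two such systems differ by $O(\vp^{-2})$ w.o.p. So they
converge in probability, and the limit does not depend on $N_2-N_1$. In
particular, in the limit $x_j(t)-j$ is a fixed function of the shifted sequence
$(B_{j+l})_{l\in\mathbb Z}$.

Let $\cN(x)=\max\{j:x_j(t)\le x\}$ in the limit. For $x$ outside a countable set,
$\cN_t(x)-N_1-1\to\cN(x)$ in probability. We have $k_t\le t+2$, so by (\ref{4.5})
and (\ref{3.9}) the convergence also holds in every $L^p$. Estimates of variances
thus pass to the limit, and they extend to all endpoints by right continuity and
monotonicity. For an integer $n$, the variable $\cN(b+n)-n$ is $\cN(b)$ evaluated
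on the shifted Brownian motions. The shift of an i.i.d.\ sequence is mixing, so
\[
\lim_{n\to\infty}\Var\#(a,b+n]=\Var\cN(a)+\Var\cN(b).
\]

It remains to prove (\ref{2.6}), which together with (\ref{2.4}) also gives the
value of this limit. For bounded $t$ both sides are bounded, so let $t$ be large.
Apply (\ref{6.1}), Rouch\'e's theorem and Cauchy's estimate on the disc
$|w-x-i\pi t|\le1$. For $x$ in a compact set and $N_1$ large we get
\[
\omega_t(x)=x+i\pi t+O(e^{-t}),\qquad H_t'(\omega_t(x))=1+O(e^{-t}).
\]
Thus $d(x)=d(1+O(e^{-t}))$, and $\ell(a,a+L)$ equals (\ref{1.1}) up to
$O(de^{-t})$. This error is harmless. Indeed, for $|\ell-\ell'|=\epsilon\le1$,
translation invariance gives
\[
\big|V_\beta(\ell)^{1/2}-V_\beta(\ell')^{1/2}\big|^2\le\E S_\epsilon^2
\le(\E S_\epsilon\,\E S_1^3)^{1/2}\le C\sqrt\epsilon.
\]
Now (\ref{2.6}) follows from theorem \ref{thmB}.
\end{proof}

\end{document}
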